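\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[width=6.2in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\der}{\delta}
\newcommand{\delha}{\hat{\delta}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ch}{\mathcal H}
\newcommand{\cj}{\mathcal J}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\bxti}{\tilde{\mathbf x}}
\newcommand{\yti}{\tilde y}
\newcommand{\zti}{\tilde z}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\yp}[1]{y^{\prime #1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
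\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rough heat equations by ordinary sewing]{Non-linear rough heat equations\\ by ordinary sewing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $dy_t=\Delta y_t\,dt+\sum_{i=1}^N f_i(y_t)\,dx^i_t$ on $L^p(\R^n)$, where $x$ is a $\ga$-H\"older rough path with $\ga>1/3$ and the $f_i$ act pointwise. We give a short proof of the existence, uniqueness and continuity theorem of Deya, Gubinelli and Tindel. The noise is integrated by the ordinary sewing lemma, in the time variable $\sqrt t$, and the semigroup is inserted afterwards by an integration by parts. No convolutional sewing map and no operator-valued rough path are needed. The same estimates show that the solution is global and is a locally Lipschitz function of the data.
\end{abstract}

\maketitle

\section{Introduction}

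Since the work of Lyons \cite{Ly} and its reformulation by Gubinelli \cite{Gu}, an ordinary system $dy_t=\si(y_t)\,dx_t$ driven by a rough path can be solved with three tools: the sewing lemma, Taylor's formula and Banach's fixed point theorem. We show here that little more is required for the heat equation with a pointwise nonlinearity. In mild form, with $S_t=e^{t\Delta}$ acting on $L^p(\R^n)$, this equation reads
\begin{equation}\label{eq:mild}
y_t=S_t\psi+\sum_{i=1}^N\int_0^t S_{t-u}f_i(y_u)\,dx^i_u,
\qquad f_i(\vp)(\xi)=\si_i(\xi,\vp(\xi)).
\end{equation}

Two obstacles stand in the way of the ordinary theory. The semigroup is not continuous at time $0$ in operator norm, and the maps $f_i$ are not smooth on $L^p$. The literature on mild solutions offers three main approaches.
\begin{itemize}
\item Gubinelli and Tindel \cite{GT} built a sewing map twisted by the semigroup. Deya, Gubinelli and Tindel \cite{DGT} combined it with a rough path made of four families of operators, and obtained local solutions of \eqref{eq:mild}. This is the theorem we reprove.
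\item Deya \cite{De} kept three of these operators and replaced the sewing map by a discrete scheme. He obtained global solutions on a bounded domain, for smoother initial conditions.
\item Gerasimovi\v{c}s and Hairer \cite{GH}, Gerasimovi\v{c}s, Hocquet and Nilssen \cite{GHN}, and Hesse and Neam\c{t}u \cite{HN} work with a twisted sewing lemma in a scale of spaces. They require the nonlinearity to act $2\ga$ levels below the space of the initial condition. For the data of \cite{DGT} this is a space of distributions, on which $f_i$ is not defined.
\end{itemize}
Tappe \cite{Ta} does use the ordinary rough integral, but for integrands with values in the domain of the square of the generator.

\smallskip

Our proof applies to the data of \cite{DGT}, and rests on three remarks.

\smallskip

\noindent\textbf{(a)} One can first form the ordinary rough integral $Z=\sum_i\int f_i(y)\,dx^i$ in $L^p$, and then define $\int S_{t-u}\,dZ_u$ by an integration by parts. When $Z$ is an It\^o integral, this is the formula behind the pathwise mild solutions of Pronk and Veraar \cite{PV}. In \cite[Section 6]{DGT} it is applied to $x$ and to its L\'evy area in order to construct operators. Applying it to $Z$ itself makes these operators unnecessary.

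\smallskip

\noindent\textbf{(b)} For $Z$ to exist, $y$ must be a controlled path in the usual sense. The key observation is that every controlled path of \cite{DGT} has this property in $L^p$, provided time is measured by $\sqrt t$ (Lemma \ref{lem:clock}). Twisted and ordinary controlled paths were already compared, in weaker spaces, in \cite{GH,GHN}. The use of a power of time to absorb a singularity at the origin can be found in Bellingeri, Friz and Gerencs\'er \cite{BFG}. The lemma itself follows from a doubling argument, of a kind familiar in parabolic regularity theory.

\smallskip

\noindent\textbf{(c)} Taylor's formula can be arranged so that each product has one factor measured in $L^p$ and all the others in $L^\infty$. This removes the spaces $L^{p/2}$ of \cite{DGT} and gives the Lipschitz estimate from the same identity. It also gives a bound which is linear in the solution. As in \cite{HN}, such a bound rules out explosion.

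\smallskip

Write $\ch=(\id-\Delta)^{-\ka}L^p(\R^n)$ for the Bessel potential space called $\mathcal B_{\ka,p}$ in \cite{DGT}.

\begin{theorem}\label{thm:main}
Let $T>0$, $1/3<\ka<\ga\le1/2$, and $p<\infty$ with $2\ka p>n$. Assume the following.

\noindent
(i) The pair $\bx=(x,x^2)$ is a $\ga$-H\"older rough path on $[0,T]$, not necessarily geometric. That is, for $s\le u\le t$ and $1\le i,j\le N$,
\begin{equation}\label{eq:chen}
x^{2,ij}_{ts}-x^{2,ij}_{tu}-x^{2,ij}_{us}=(x^i_t-x^i_u)(x^j_u-x^j_s),
\end{equation}
and $\norm{\bx}:=\sup_{s<t}|x_t-x_s|/(t-s)^\ga+\sup_{s<t}|x^2_{ts}|/(t-s)^{2\ga}$ is finite.

\noindent
(ii) Each $\si_i(\xi,\eta)$ vanishes for $|\xi|>M$, for some constant $M$, and is of class $C^3$ in $\eta$. The functions $\partial_\eta^k\si_i$, $0\le k\le3$, are bounded, and $\si_i$, $\partial_\eta\si_i$ are Lipschitz in $\xi$, uniformly in $\eta$.

Then, for every $\psi\in\ch$, equation \eqref{eq:mild} has a unique solution on the whole of $[0,T]$, in the sense of Definition \ref{def:sol}. The map $(\psi,x,x^2)\mapsto y$ is Lipschitz on bounded sets, for the distance between controlled paths and in particular with values in $C([0,T];\ch)$. These statements also hold with the space, the norm and the integral of \cite{DGT}.
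\end{theorem}

This contains Theorem 1.1 of \cite{DGT}, in the precise form given to it by Theorems 4.7 and 6.3 of that paper (we use the numbering of its first arXiv version). There the solution is local, and one assumes $\ga-\ka>n/(2p)$ and $f_i\in\mathcal X_3$. These two conditions imply $2\ka p>n$ and (ii) respectively. The introduction of \cite{DGT} does not spell out the regularity of $\psi$, nor that of $\si_i$ in $\xi$, but its notion of solution requires $y_0$ and $f_i(y_t)$ to lie in $\ch$. Rough paths with $\ga>1/2$ are covered by lowering $\ga$ to $1/2$. We do not treat the extension to $1/4<\ga\le1/3$ outlined in the last section of \cite{DGT}.

\smallskip

Section \ref{sec:linear} recalls the classical facts we use and proves two linear lemmas. Section \ref{sec:rough} defines the integral and solves the equation on short intervals, and Section \ref{sec:global} joins the local solutions. Section \ref{sec:appli} checks that our formulation agrees with that of \cite{DGT}. No result of \cite{DGT} or \cite{GT} is used in the proofs.

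\section{Integration and the heat semigroup}\label{sec:linear}

\subsection{Framework}

The assumptions of Theorem \ref{thm:main} are in force throughout. We work on an interval $I\subset[0,T]$. After a translation of time we take $I=[0,\tau]$, with $\tau\le T$.

\begin{notation}
For a path $y$, a function $g$ of two times, and $s\le u\le t$, set
$$
\der y_{ts}=y_t-y_s,\qquad \delha y_{ts}=y_t-S_{t-s}y_s,\qquad \der g_{tus}=g_{ts}-g_{tu}-g_{us}.
$$
We write $[g]_{\alpha,p}$ and $[g]_{\alpha,\ch}$ for the suprema over $s<t$ in $I$ of $\norm{g_{ts}}_p/(t-s)^\alpha$ and $\norm{g_{ts}}_\ch/(t-s)^\alpha$. Repeated indices $i,j$ are summed, and the norm of an $N$-tuple is the sum of the norms of its entries. We put $f_i'(\vp)=\partial_\eta\si_i(\cdot,\vp)$ and $f_i''(\vp)=\partial^2_\eta\si_i(\cdot,\vp)$. The constant in $\lesssim$ depends only on $n,N,p,\ga,\ka,T,\si$, and the constant in $\lesssim_L$ may also depend on $L$. Neither depends on $I$.
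\end{notation}

The norm of $\ch$ is $\norm{\vp}_\ch=\norm{\vp}_p+\norm{(-\Delta)^\ka\vp}_p$. Since $2\ka p>n$, the Sobolev embedding gives $\norm{\vp}_\infty\lesssim\norm{\vp}_\ch$. The semigroup $S$ is strongly continuous and contractive on $L^p$ and on $\ch$, and $\norm{(-\Delta)^\alpha S_r\vp}_p\le c_\alpha r^{-\alpha}\norm{\vp}_p$ for all $\alpha,r>0$ (see \cite{Pa}). Hence, for all $r>0$,
\begin{equation}\label{eq:S1}
\norm{\Delta S_r\vp}_p\lesssim \frac{\norm{\vp}_p}{r},\qquad
\norm{\Delta S_r\vp}_p\lesssim \frac{\norm{\vp}_\ch}{r^{1-\ka}},\qquad
\norm{(S_r-\id)\vp}_p\lesssim r^\ka\norm{\vp}_\ch,
\end{equation}
and for $0<r\le T$,
\begin{equation}\label{eq:S2}
\norm{S_r\vp}_\ch\lesssim \frac{\norm{\vp}_p}{r^{\ka}},\qquad
\norm{\Delta S_r\vp}_\ch\lesssim \frac{\norm{\vp}_\ch}{r},\qquad
\norm{\Delta S_r\vp}_\ch\lesssim \frac{\norm{\vp}_p}{r^{1+\ka}}.
\end{equation}

We use two further classical results. The first is Strichartz's characterization \cite{St} of $\ch$, valid for $0<2\ka<1$ and $1<p<\infty$. Put
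$$
D\vp(\xi)=\bigg(\int_0^1\Big[\int_{|\zeta|\le1}|\vp(\xi+r\zeta)-\vp(\xi)|\,d\zeta\Big]^2\frac{dr}{r^{1+4\ka}}\bigg)^{1/2}.
$$
Then $\vp\in\ch$ if and only if $\norm{\vp}_p+\norm{D\vp}_p$ is finite, and this quantity is equivalent to $\norm{\vp}_\ch$. (In \cite{St} the integral also covers $r>1$. That part is dominated by the maximal function of $\vp$.)

The second is the \emph{sewing lemma} \cite{Gu,FP}, see also \cite[Lemma 4.2]{FH}. Let $\Xi$ be a continuous function of $s\le t$ in a compact interval, with values in a Banach space. Suppose that $\norm{\der\Xi_{tus}}\le A(t-s)^\mu$ for some $\mu>1$. Then there is a continuous path $Z$ such that
\begin{equation}\label{eq:riemann}
\der Z_{ts}=\lim\sum_k\Xi_{t_{k+1}t_k}
\end{equation}
as the mesh of the partition $(t_k)$ of $[s,t]$ tends to $0$, and $\norm{\der Z_{ts}-\Xi_{ts}}\le c_\mu A(t-s)^\mu$.

\smallskip

The spatial regularity of the nonlinearity enters only through the following standard estimates.

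\begin{lemma}\label{lem:nem}
For $\vp,\tilde\vp\in\ch$,
$$
\norm{f_i(\vp)}_\ch\lesssim1+\norm{\vp}_\ch,\qquad
\norm{f_i(\vp)-f_i(\tilde\vp)}_\ch\lesssim(1+\norm{\vp}_\ch+\norm{\tilde\vp}_\ch)\norm{\vp-\tilde\vp}_\ch .
$$
\end{lemma}

\begin{proof}
Let $g$ be $\si_i$ or $\partial_\eta\si_i$, and let $\chi$ be the indicator of $\{|\xi|\le M+1\}$. Then $|g(\cdot,\vp)|\lesssim\chi$, and for $|\zeta|\le1$,
$$
|g(\xi+\zeta,\vp(\xi+\zeta))-g(\xi,\vp(\xi))|\lesssim|\vp(\xi+\zeta)-\vp(\xi)|+|\zeta|\chi(\xi).
$$
As $\ka<1/2$, this gives $D[g(\cdot,\vp)]\lesssim D\vp+\chi$. The first bound follows, for $f_i'$ as well as for $f_i$. Next, $D(\vp\phi)\le\norm{\vp}_\infty D\phi+\norm{\phi}_\infty D\vp$, so that $\norm{\vp\phi}_\ch\lesssim\norm{\vp}_\ch\norm{\phi}_\ch$. Apply this to $f_i(\vp)-f_i(\tilde\vp)=(\vp-\tilde\vp)\int_0^1f_i'(\tilde\vp+\theta(\vp-\tilde\vp))\,d\theta$.
\end{proof}

\subsection{The square root of time}

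Set
$$
\rho_{ts}=(\sqrt t-\sqrt s)^{2\ka},\qquad \mu=\ga+2\ka>1.
$$
Since $t-s=(\sqrt t+\sqrt s)(\sqrt t-\sqrt s)$ and $a\mapsto a^{2\ka}$ is subadditive,
\begin{equation}\label{eq:rho}
(t-s)^{2\ka}+(t^\ka-s^\ka)\lesssim\rho_{ts}\le(t-s)^\ka .
\end{equation}
Moreover, for $s\le t\le b$,
\begin{equation}\label{eq:rho2}
(t-s)^\ga\rho_{ts}\le(2\sqrt b)^\ga(\sqrt t-\sqrt s)^\mu .
\end{equation}
Suppose now that $\Xi$ is continuous in $L^p$ and that $\norm{\der\Xi_{tus}}_p\le A(t-s)^\ga\rho_{ts}$ on $I$. By \eqref{eq:rho2}, the sewing lemma applies on each $[0,b]\subset I$ in the variable $\sqrt t$. Thus \eqref{eq:riemann} defines a path $Z$. Taking $b=t$ and using $\sqrt t(\sqrt t-\sqrt s)\le t-s$, we get
\begin{equation}\label{eq:sew}
\norm{\der Z_{ts}-\Xi_{ts}}_p\lesssim A\,(t-s)^\ga\rho_{ts}.
\end{equation}

The next lemma is the reason for introducing $\rho$. It improves the bound $(t-s)^\ka$ which \eqref{eq:S1} gives for $(S_{t-s}-\id)y_s$.

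\begin{lemma}\label{lem:clock}
Let $y:I\to\ch$ be such that $A=\norm{y_0}_\ch+[\delha y]_{\ka,\ch}$ is finite. Then $y$ is continuous in $\ch$, one has $\sup_t\norm{y_t}_\ch+[\der y]_{\ka,p}\lesssim A$, and
\begin{equation}\label{eq:clock}
\norm{(S_{t-s}-\id)y_s}_p\le\int_0^{t-s}\norm{\Delta S_ry_s}_p\,dr\lesssim A\,\rho_{ts}.
\end{equation}
\end{lemma}

\begin{proof}
On any interval $[u,v]$, the path $y$ stays within $A(v-u)^\ka$ of the continuous path $S_{\cdot-u}y_u$. Hence it is continuous, and $\norm{y_t}_\ch\lesssim A$. The bound on $[\der y]_{\ka,p}$ follows from \eqref{eq:S1} and $\der y_{ts}=\delha y_{ts}+(S_{t-s}-\id)y_s$.

Put $w_s=y_s-S_sy_0$ and $m(r)=\sup_{s\in I}\norm{\Delta S_rw_s}_p$. If $s\le r$, then $\norm{w_s}_\ch\le Ar^\ka$. If $s>r$, then $w_s=S_rw_{s-r}+\delha y_{s,s-r}$, and the last term has norm at most $Ar^\ka$ in $\ch$. So \eqref{eq:S1} gives
$$
m(r)\le m(2r)+cA\,r^{2\ka-1}\qquad\text{for all }r>0,
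$$
and also $m(r)\to0$ as $r\to\infty$. Since $2\ka<1$, iterating yields $m(r)\lesssim Ar^{2\ka-1}$. Therefore
$$
\norm{\Delta S_ry_s}_p\le\norm{\Delta S_{s+r}y_0}_p+m(r)\lesssim A\big((s+r)^{\ka-1}+r^{2\ka-1}\big).
$$
Integrate over $0<r<t-s$ and use \eqref{eq:rho}.
\end{proof}

\subsection{Convolution of a H\"older path}

For a $\ga$-H\"older path $Z$ in $L^p$, define
\begin{equation}\label{eq:K}
K_{ts}Z=S_{t-s}\,\der Z_{ts}-\int_s^t\Delta S_{t-u}\,\der Z_{tu}\,du .
\end{equation}
When $Z$ is of class $C^1$, an integration by parts shows that this is $\int_s^tS_{t-u}\dot Z_u\,du$.

\begin{lemma}\label{lem:K}
(i) If $\norm{\der Z_{tu}}_p\le A(t-u)^\ga$ for all $u\in[s,t]$, then $\norm{K_{ts}Z}_p\lesssim A(t-s)^\ga$. Moreover, for $s\le v\le t$,
\begin{equation}\label{eq:chasles}
K_{ts}Z=K_{tv}Z+S_{t-v}K_{vs}Z .
\end{equation}
(ii) If $\der Z=g+e$ with $[g]_{\ga,\ch}+[e]_{\ga+\ka,p}\le A$, then
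$$
[KZ]_{\ga,\ch}+[KZ-g]_{\ga+\ka,p}\lesssim A.
$$
\end{lemma}

\begin{proof}
(i) By \eqref{eq:S1}, the integrand in \eqref{eq:K} has norm $\lesssim A(t-u)^{\ga-1}$, which gives the bound. For \eqref{eq:chasles}, split the integral at $v$. On $[s,v]$, write $\der Z_{tu}=\der Z_{tv}+\der Z_{vu}$ and use $\int_s^v\Delta S_{t-u}\,du=S_{t-s}-S_{t-v}$.

(ii) The integrand is continuous in $\ch$ for $u<t$. Applying \eqref{eq:S1} and \eqref{eq:S2} to $g$ and $e$ separately, we find
$$
\norm{\Delta S_{t-u}\der Z_{tu}}_\ch\lesssim A(t-u)^{\ga-1},\qquad
\norm{\Delta S_{t-u}\der Z_{tu}}_p\lesssim A(t-u)^{\ga+\ka-1}.
$$
Both bounds are integrable. In the same way $\norm{S_{t-s}\der Z_{ts}}_\ch\lesssim A(t-s)^\ga$, and
$S_{t-s}\der Z_{ts}-g_{ts}=(S_{t-s}-\id)g_{ts}+S_{t-s}e_{ts}$ has norm $\lesssim A(t-s)^{\ga+\ka}$ in $L^p$.
\end{proof}

\section{The rough case}\label{sec:rough}

\subsection{Heuristic considerations}

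The increment $\der y_{ts}$ of a solution should be close to $f_i(y_s)\der x^i_{ts}+(S_{t-s}-\id)y_s$. At first sight the second term is only of order $\ka$. Since $\ga+\ka<1$, it would then contribute to the Riemann sums, and in \cite{DGT} it produces a third term in the expansion of the integral. By Lemma \ref{lem:clock}, however, it is of order $2\ka$ in the variable $\sqrt t$, and $\ga+2\ka>1$. It can therefore go into the remainder, and the two terms of the finite-dimensional theory suffice.

\subsection{Definition of the integral}

\begin{definition}\label{def:Q}
For $y:I\to\ch$ and $y':I\to\ch^N$, put $y^\sharp_{ts}=\delha y_{ts}-\yp{j}_s\der x^j_{ts}$ and
$$
\cn_1[y]=[\delha y]_{\ka,\ch}+[y^\sharp]_{2\ka,p},\qquad
\cn_2[y]=\sup_t\norm{y'_t}_\ch+[\der y']_{\ka,p}.
$$
The space $\cq(I)$ of paths controlled by $x$ consists of the pairs $(y,y')$, written simply $y$, for which $\cn[y]=\norm{y_0}_\ch+\cn_1[y]+\cn_2[y]$ is finite.
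\end{definition}

This is a Banach space, because $\cn$ dominates the uniform norms of $y$ and $y'$, and the H\"older seminorms are lower semicontinuous. A tilde will mark objects attached to a second rough path $\bxti$. If $\yti$ is controlled by $\tilde x$, we define $\cn_1[y-\yti]$, $\cn_2[y-\yti]$ and the distance $\cn[y-\yti]$ by the same formulas, applied to the triple $(y-\yti,\,y'-\yti',\,y^\sharp-\yti^\sharp)$.

To $y\in\cq(I)$ we attach the usual local approximation of $\int f_i(y)\,dx^i$, namely
$$
\Xi_{ts}=f_i(y_s)\,\der x^i_{ts}+f_i'(y_s)\,\yp{j}_s\,x^{2,ij}_{ts}.
$$

\begin{lemma}\label{lem:germ}
If $\norm{\bx}\le L$, then $\Xi$ is continuous in $L^p$ and
\begin{equation}\label{eq:germ}
\norm{\der\Xi_{tus}}_p\lesssim_L\big(1+\sup_r\norm{y'_r}_\infty\big)\,\cn[y]\,(t-u)^\ga\rho_{ts}.
\end{equation}
If also $\norm{\bxti},\cn[y],\cn[\yti]\le L$, then
\begin{equation}\label{eq:germ2}
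\norm{\der(\Xi-\tilde\Xi)_{tus}}_p\lesssim_L\big(\cn[y-\yti]+\norm{\bx-\bxti}\big)\,(t-u)^\ga\rho_{ts}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the ordinary remainder
$$
R_{us}=\der y_{us}-\yp{j}_s\der x^j_{us}=y^\sharp_{us}+(S_{u-s}-\id)y_s .
$$
By Lemma \ref{lem:clock}, \eqref{eq:rho} and the Sobolev embedding,
\begin{equation}\label{eq:factors}
\frac{\norm{R_{us}}_p}{\rho_{us}}+\frac{\norm{\der y_{us}}_p+\norm{\der y'_{us}}_p}{(u-s)^\ka}+\norm{y_s}_\infty+\norm{y'_s}_\infty\lesssim\cn[y].
\end{equation}
In particular $f_i(y)$ and $f_i'(y)\yp{j}$ are continuous in $L^p$, and so is $\Xi$. Relation \eqref{eq:chen} gives
$$
-\der\Xi_{tus}=\big(\der f_i(y)_{us}-f_i'(y_s)\yp{j}_s\der x^j_{us}\big)\,\der x^i_{tu}+\der\big(f_i'(y)\yp{j}\big)_{us}\,x^{2,ij}_{tu}.
$$
With $y^\theta=y_s+\theta\,\der y_{us}$, introduce the bounded functions
$$
G^1_i=\int_0^1f_i'(y^\theta)\,d\theta,\qquad
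G^2_i=\int_0^1(1-\theta)f_i''(y^\theta)\,d\theta,\qquad
G^3_i=\int_0^1f_i''(y^\theta)\,d\theta .
$$
Taylor's formula, at each point $\xi$, says that
$$
\der f_i(y)_{us}=G^1_i\,\der y_{us},\qquad G^1_i-f_i'(y_s)=G^2_i\,\der y_{us},\qquad \der f_i'(y)_{us}=G^3_i\,\der y_{us}.
$$
Hence
\begin{equation}\label{eq:four}
\begin{split}
-\der\Xi_{tus}={}&G^1_i\,R_{us}\,\der x^i_{tu}+G^2_i\,\yp{j}_s\,\der y_{us}\,\der x^j_{us}\,\der x^i_{tu}\\
&+f_i'(y_u)\,\der\yp{j}_{us}\,x^{2,ij}_{tu}+G^3_i\,\yp{j}_s\,\der y_{us}\,x^{2,ij}_{tu}.
\end{split}
\end{equation}
Each product contains exactly one of $R_{us}$, $\der y_{us}$, $\der y'_{us}$. Measure this factor in $L^p$ by \eqref{eq:factors}, and the others in $L^\infty$. The first product is then of order $\rho_{ts}(t-u)^\ga$. The other three are of order $(t-s)^{\ka+\ga}(t-u)^\ga\lesssim\rho_{ts}(t-u)^\ga$. Since $y'_s$ occurs at most once in each product, \eqref{eq:germ} follows.

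For \eqref{eq:germ2}, pass from \eqref{eq:four} to its version with tildes by changing one factor at a time. The quantities $R,\der y,\der y',y,y'$ are linear in $(y,y',y^\sharp)$, so their differences satisfy \eqref{eq:factors} with $\cn[y-\yti]$ on the right. As $\partial_\eta^2\si_i$ and $\partial_\eta^3\si_i$ are bounded,
\begin{equation}\label{eq:G}
\norm{G^k_i-\tilde G^k_i}_\infty+\norm{f_i'(y_u)-f_i'(\yti_u)}_\infty\lesssim\sup_r\norm{y_r-\yti_r}_\infty\lesssim\cn[y-\yti].
\end{equation}
Changing a factor $\der x$ or $x^2$ contributes $\norm{\bx-\bxti}$. The powers of time are the same as before.
\end{proof}

By \eqref{eq:germ} and \eqref{eq:sew}, the sums \eqref{eq:riemann} converge and define a $\ga$-H\"older path $Z$ in $L^p$.

\begin{definition}\label{def:sol}
For $y\in\cq(I)$, the integral $\int_s^tS_{t-u}f_i(y_u)\,dx^i_u$ is defined as $\cj_{ts}(y)=K_{ts}Z$. A solution of \eqref{eq:mild} on $I$ is an element $y\in\cq(I)$ such that $y_0=\psi$, $y'=(f_i(y))_{i\le N}$ and $\delha y=\cj(y)$.
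\end{definition}

If $x$ is of class $C^1$ and $x^2$ is its iterated integral, then $\dot Z=f_i(y)\dot x^i$ and $\cj(y)$ is the usual integral. In general $\cj_{ts}(y)$ depends only on the restrictions of $y$, $y'$ and $\bx$ to $[s,t]$. In particular, a solution restricts to a solution on every subinterval.

Define $\Gamma y=(z,z')$ by $z_t=S_ty_0+\cj_{t0}(y)$ and $z^{\prime i}_t=f_i(y_t)$. By \eqref{eq:chasles} we have $\delha z=\cj(y)$, so the solutions are the fixed points of $\Gamma$ which start at $\psi$.

\begin{proposition}\label{prop:Gamma}
If $\norm{\bx}\le L$ and $z=\Gamma y$, then
\begin{align}
[\delha z]_{\ga,\ch}+[z^\sharp]_{\ga+\ka,p}&\lesssim_L\big(1+\sup_r\norm{y'_r}_\infty\big)\big(1+\cn[y]\big),\label{eq:A1}\\
\cn_2[z]&\lesssim1+\norm{y_0}_\ch+\cn_1[y].\label{eq:A2}
\end{align}
If also $\norm{\bxti},\cn[y],\cn[\yti]\le L$ and $\zti=\tilde\Gamma\yti$, then
\begin{align}
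[\delha(z-\zti)]_{\ga,\ch}+[z^\sharp-\zti^\sharp]_{\ga+\ka,p}&\lesssim_L\cn[y-\yti]+\norm{\bx-\bxti},\label{eq:B1}\\
\cn_2[z-\zti]&\lesssim_L\norm{y_0-\yti_0}_\ch+\cn_1[y-\yti].\label{eq:B2}
\end{align}
\end{proposition}

\begin{proof}
Write $\der Z=g+e$, where
$$
g_{ts}=f_i(y_s)\,\der x^i_{ts},\qquad e_{ts}=f_i'(y_s)\,\yp{j}_s\,x^{2,ij}_{ts}+(\der Z-\Xi)_{ts}.
$$
Lemma \ref{lem:nem} bounds $[g]_{\ga,\ch}$ by the right side of \eqref{eq:A1}. The same bound holds for $[e]_{\ga+\ka,p}$, by \eqref{eq:germ}, \eqref{eq:sew} and $\rho_{ts}\le(t-s)^\ka$. Since $\delha z=KZ$ and $z^\sharp=KZ-g$, Lemma \ref{lem:K}(ii) gives \eqref{eq:A1}.

The path $Z-\tilde Z$ is obtained by sewing $\Xi-\tilde\Xi$. Using \eqref{eq:germ2}, \eqref{eq:G} and the second bound of Lemma \ref{lem:nem}, we see that $[g-\tilde g]_{\ga,\ch}$ and $[e-\tilde e]_{\ga+\ka,p}$ are bounded by the right side of \eqref{eq:B1}. As $K$ is linear, \eqref{eq:B1} follows in the same way.

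Finally, Lemma \ref{lem:clock} bounds $\sup_t\norm{y_t}_\ch+[\der y]_{\ka,p}$ by a multiple of $\norm{y_0}_\ch+\cn_1[y]$, and likewise for $y-\yti$. Hence \eqref{eq:A2} and \eqref{eq:B2} follow from Lemma \ref{lem:nem}, the identity $\der f_i(y)=G^1_i\,\der y$ and the first inequality in \eqref{eq:G}.
\end{proof}

\subsection{Resolution of the differential system}

The exponents in \eqref{eq:A1} and \eqref{eq:B1} exceed those in $\cn_1$ by $\ga-\ka$. This provides the small factor $\tau^{\ga-\ka}$.

\begin{proposition}\label{prop:local}
Let $\norm{\bx},\norm{\bxti}\le L$.

\noindent
(i) There is $\tau_0>0$, depending on $L$ but not on $\psi$, such that every solution on an interval of length $\tau\le\tau_0$ satisfies $1+\sup_t\norm{y_t}_\ch\le2(1+\norm{\psi}_\ch)$.

\noindent
(ii) For each $B>0$ there is $\tau_1>0$, depending on $L$ and $B$, such that the equation has a unique solution whenever $\tau\le\tau_1$ and $\norm{\psi}_\ch\le B$. If also $\norm{\tilde\psi}_\ch\le B$, then
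$$
\cn[y]\lesssim_{L,B}1,\qquad \cn[y-\yti]\lesssim_{L,B}\norm{\psi-\tilde\psi}_\ch+\norm{\bx-\bxti}.
$$
\end{proposition}

\begin{proof}
\textit{An invariant set.} Put $a=1+\norm{\psi}_\ch$ and $b=\sum_i\sup|\si_i|$. Suppose that $y_0=\psi$ and $\sup_r\norm{y'_r}_\infty\le b$. Then $\Gamma y$ has these two properties as well, and by \eqref{eq:A1} and \eqref{eq:A2},
\begin{equation}\label{eq:inv}
\cn_1[\Gamma y]\le c_1\tau^{\ga-\ka}\big(a+\cn_1[y]+\cn_2[y]\big),\qquad
\cn_2[\Gamma y]\le c_2\big(a+\cn_1[y]\big).
\end{equation}
Here $c_1,c_2$ do not depend on $\psi$. Choose $\tau_0\le1$ with $c_1(1+c_2)\tau_0^{\ga-\ka}\le1/2$. For $\tau\le\tau_0$, the map $\Gamma$ then preserves the closed set
$$
\mathcal E=\big\{y\in\cq(I):\ y_0=\psi,\ \ \sup_r\norm{y'_r}_\infty\le b,\ \ \cn_1[y]\le a,\ \ \cn_2[y]\le2c_2a\big\},
$$
which contains $(S_\cdot\psi,0)$. Furthermore, every solution belongs to $\mathcal E$. Indeed, for $y=\Gamma y$ the bounds \eqref{eq:inv} give $\cn_1[y]\le\frac12(a+\cn_1[y])$. Thus $\cn_1[y]\le a$, and then $\cn_2[y]\le2c_2a$. In particular $\norm{y_t}_\ch\le\norm{\psi}_\ch+a$, which proves (i).

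\smallskip

\noindent
\textit{Contraction.} Let $y\in\mathcal E$ and $\yti\in\tilde{\mathcal E}$, and put $d_0=\norm{\psi-\tilde\psi}_\ch+\norm{\bx-\bxti}$. By \eqref{eq:B1} and \eqref{eq:B2}, there is $c_3\ge1$, depending on $L$ and $B$, such that
\begin{align*}
\cn_1[\Gamma y-\tilde\Gamma\yti]&\le c_3\tau^{\ga-\ka}\big(d_0+\cn_1[y-\yti]+\cn_2[y-\yti]\big),\\
\cn_2[\Gamma y-\tilde\Gamma\yti]&\le c_3\big(d_0+\cn_1[y-\yti]\big).
\end{align*}
Set $\ep=1/(4c_3)$ and $d(y,\yti)=\cn_1[y-\yti]+\ep\,\cn_2[y-\yti]$. Choose $\tau_1\le\tau_0$ such that $c_3\tau_1^{\ga-\ka}\le\ep/4$. For $\tau\le\tau_1$ we obtain
$$
d(\Gamma y,\tilde\Gamma\yti)\le\tfrac12\big(d_0+d(y,\yti)\big).
$$
For identical data, this says that $\Gamma$ is a contraction of the complete metric space $(\mathcal E,d)$. So there is exactly one solution. For two sets of data, it gives $d(y,\yti)\le d_0$ for the two solutions. This proves (ii).
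\end{proof}

\section{Global solution}\label{sec:global}

We first check that solutions can be joined. Let $(y,y')$ be controlled on two adjacent intervals $I_1$ and $I_2$, with common endpoint $u$. For $s\in I_1$ and $t\in I_2$,
\begin{align*}
\delha y_{ts}&=\delha y_{tu}+S_{t-u}\,\delha y_{us},\\
y^\sharp_{ts}&=y^\sharp_{tu}+S_{t-u}\,y^\sharp_{us}+\der\yp{j}_{us}\,\der x^j_{tu}+(S_{t-u}-\id)\yp{j}_s\,\der x^j_{us}.
\end{align*}
The last two terms are bilinear in $(y',x)$, and by \eqref{eq:S1} their norms in $L^p$ are $\lesssim\norm{\bx}\,\cn_2[y;I_1]\,(t-s)^{\ka+\ga}$. Hence $y\in\cq(I_1\cup I_2)$. If the rough paths and the norms of $y,\yti$ on the two pieces are bounded by $L$, the same identities give $\cn[y;I_1\cup I_2]\lesssim_L1$ and
\begin{equation}\label{eq:glue}
\cn[y-\yti;I_1\cup I_2]\lesssim_L\cn[y-\yti;I_1]+\cn[y-\yti;I_2]+\norm{\bx-\bxti}.
\end{equation}
By \eqref{eq:chasles}, a path which solves the equation on both pieces solves it on their union.

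\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\norm{\bx},\norm{\psi}_\ch\le L$. By Proposition \ref{prop:local}(i), any solution on an interval $[0,t]\subset[0,T]$ is bounded in $\ch$ by $B=2^{\lceil T/\tau_0\rceil}(1+L)$. Cut $[0,T]$ into intervals of length at most $\tau_1$, the time given by Proposition \ref{prop:local}(ii) for $L$ and $B$. Solve the equation on these intervals one after the other, and join the pieces. Every starting value is bounded by $B$, so the construction reaches $T$. Uniqueness holds on each interval, hence on $[0,T]$.

The number of intervals depends only on $L$ and the fixed parameters. So, if also $\norm{\bxti},\norm{\tilde\psi}_\ch\le L$, Proposition \ref{prop:local}(ii) and \eqref{eq:glue} give by induction
\begin{equation}\label{eq:lip}
\cn\big[y;[0,T]\big]\lesssim_L1,\qquad
\cn\big[y-\yti;[0,T]\big]\lesssim_L\norm{\psi-\tilde\psi}_\ch+\norm{\bx-\bxti}.
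\end{equation}
By Lemma \ref{lem:clock}, the solutions are continuous in $\ch$, and $\cn[y-\yti]$ controls their uniform distance. The last sentence of the theorem follows from Proposition \ref{prop:same} below.
\end{proof}

\section{Application to the original formulation}\label{sec:appli}

It remains to translate the result into the language of \cite{DGT}. In our notation, the operators which enter the integral of that paper are \cite[Section 6]{DGT}
\begin{gather*}
X^{x,i}_{ts}\vp=K_{ts}(x^i\vp),\qquad X^{xx,ij}_{ts}\vp=K_{ts}\big(x^{2,ij}_{\cdot\,s}\,\vp\big),\\
X^{xa,i}_{ts}(\vp,\phi)=\int_s^tX^{x,i}_{tu}\big((\Delta S_{u-s}\vp)\,\phi\big)\,du .
\end{gather*}
Put $y^\flat_{ts}=\delha y_{ts}-X^{x,j}_{ts}\yp{j}_s$. The space $\hat\cq=\hat\cq^\ka_{\ka,p}$ of \cite[Definition 4.4]{DGT} consists of the continuous pairs $(y,y')$ for which
\begin{equation}\label{eq:theirs}
[\delha y]_{\ka,\ch}+\cn_2[y]+[y^\flat]_{\ga,\ch}+[y^\flat]_{2\ka,p}
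\end{equation}
is finite, and this quantity serves as its norm. The integral of \cite[Proposition 4.6]{DGT} satisfies the relation \eqref{eq:chasles}, and differs in $L^p$ by a term of order greater than $1$ from
$$
J_{ts}=X^{x,i}_{ts}f_i(y_s)+X^{xx,ij}_{ts}\big(f_i'(y_s)\yp{j}_s\big)+X^{xa,i}_{ts}\big(y_s,f_i'(y_s)\big).
$$
In other words, it is the limit in $L^p$ of the sums $\sum_kS_{t-t_{k+1}}J_{t_{k+1}t_k}$ over partitions of $[s,t]$.

\begin{proposition}\label{prop:same}
(i) One has $\hat\cq\subset\cq([0,T])$. The solution constructed above belongs to $\hat\cq$, and \eqref{eq:lip} also holds for the norm \eqref{eq:theirs}.

\noindent
(ii) For every $y\in\cq([0,T])$, the sums $\sum_kS_{t-t_{k+1}}J_{t_{k+1}t_k}$ converge to $\cj_{ts}(y)$ in $L^p$.
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{lem:K}(ii) to the path $x^j\vp$, with $e=0$. We obtain
$$
[y^\flat-\delha y]_{\ga,\ch}+[y^\flat-y^\sharp]_{2\ka,p}\lesssim\norm{\bx}\sup_t\norm{y'_t}_\ch ,
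$$
and both differences are bilinear in $(x,y')$. This proves the inclusion. For solutions, $y'$ is continuous by Lemmas \ref{lem:nem} and \ref{lem:clock}, and it only remains to estimate $[\delha y]_{\ga,\ch}$ and $[\delha(y-\yti)]_{\ga,\ch}$. Since $y=\Gamma y$, this is done by \eqref{eq:A1}, \eqref{eq:B1} and \eqref{eq:lip}.

(ii) Here the constants may depend on $y$ and $\bx$. Fix $s<t$, and set $W_u=\der Z_{us}-\Xi_{us}$ for $u\in[s,t]$. By linearity of $K$,
$$
\cj_{ts}(y)-J_{ts}=K_{ts}W-X^{xa,i}_{ts}\big(y_s,f_i'(y_s)\big).
$$
We have $\der W_{tu}=(\der Z-\Xi)_{tu}-\der\Xi_{tus}$. By \eqref{eq:sew} and \eqref{eq:germ}, its norm is $\lesssim(t-u)^\ga\rho_{ts}$. So Lemma \ref{lem:K}(i) gives $\norm{K_{ts}W}_p\lesssim(t-s)^\ga\rho_{ts}$. By the same lemma and \eqref{eq:clock},
$$
\norm{X^{xa,i}_{ts}(y_s,f_i'(y_s))}_p\lesssim(t-s)^\ga\int_0^{t-s}\norm{\Delta S_ry_s}_p\,dr\lesssim(t-s)^\ga\rho_{ts}.
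$$
Finally, \eqref{eq:chasles} and \eqref{eq:rho2} yield
$$
\Big\|\cj_{ts}(y)-\sum_kS_{t-t_{k+1}}J_{t_{k+1}t_k}\Big\|_p\lesssim\sum_k\big(\sqrt{t_{k+1}}-\sqrt{t_k}\big)^\mu .
$$
Since $\mu>1$, the right side tends to $0$ with the mesh.
\end{proof}

Thus our solution is a solution in the sense of \cite{DGT}. Conversely, any solution in that sense, on any interval $[0,\tau]$, satisfies Definition \ref{def:sol} and therefore coincides with ours. This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
A fractional Brownian motion with Hurst index $H>1/3$ has almost surely a lift satisfying assumption (i), for every $\ga\in(1/3,1/2]$ with $\ga<H$ \cite{CQ}. Theorem \ref{thm:main} therefore gives a global pathwise solution of \eqref{eq:mild} for this noise. The regularization of the nonlinearity used for this purpose in \cite[Section 5]{DGT} is not needed.
\end{remark}

\end{document}
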